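\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\slack}{\mathrm{slack}}

\begin{document}

\title{Factor-of-iid matchings and balanced orientations\\ of unimodular and transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
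\maketitle

\begin{abstract}
We determine exactly when a fractional solution of a bipartite degree-constraint problem on a unimodular network of bounded degree can be rounded as a factor of iid. The only obstruction is a half-integer flux through a two-ended component. No spectral gap is assumed, and in the non-amenable case the rounding can be given any prescribed edge probabilities.

This characterises the bipartite unimodular graphs of bounded degree that have a factor-of-iid perfect matching. It also characterises the unimodular graphs of bounded degree, and the quasi-transitive graphs whether unimodular or not, that have a factor-of-iid balanced orientation. Schreier decorations and edge colourings turn out to obey different rules: we disprove a conjecture of Bencs, Hru\v{s}kov\'a and T\'oth, and show that the measurable K\H{o}nig theorem fails for one-ended hyperfinite graphings.
\end{abstract}

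\section{Introduction}

Let $G$ be a connected graph of bounded degree. An orientation of $G$ is \emph{balanced} if as many edges enter each vertex as leave it. If $G$ is $2d$-regular, a \emph{Schreier decoration} is a partition of its edges into $d$ numbered $2$-factors, each with a balanced orientation. Such a structure is a \emph{factor of iid} if it can be computed from independent random labels on the vertices by a measurable rule that commutes with isomorphisms.

Bencs, Hru\v{s}kov\'a and T\'oth \cite{BHT} constructed both structures as factors of iid on Euclidean lattices, and found two-ended transitive graphs on which this is impossible. They asked whether there are any other transitive examples, and for a necessary and sufficient condition \cite[Questions 6.4 and 6.5]{BHT}. The same problem for unimodular random graphs is raised in \cite{Toth,BHT2}.

Balanced orientations are a special case of bipartite matchings, for which there are two main methods. The first is due to Lyons and Nazarov \cite{LN} and needs expansion of the Bernoulli graphing. It was developed in \cite{CL,Thornton,BHT2} and covers non-amenable unimodular quasi-transitive graphs. The second is due to Bowen, Kun and Sabok \cite{BKS} and needs hyperfiniteness. A general unimodular graph has neither property, because the graph itself can carry almost invariant sets. For graphings this gap contains counterexamples: Kun \cite{Kun} constructed regular treeings with no measurable perfect matching and no measurable balanced orientation (see also \cite{KT}). We show that iid labels always remove this kind of obstruction.

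For a function $f$ on the edges, write $\partial f(v)=\sum_{e\ni v}f(e)$. A \emph{fractional subgraph} is a function $\phi\colon E(G)\to[0,1]$ for which $\partial\phi$ is integer-valued. Its \emph{fractional graph} $H_\phi$ is formed by the edges with $0<\phi<1$. A \emph{rounding} of $\phi$ is a function $\psi\colon E(G)\to\{0,1\}$ that equals $\phi$ outside $H_\phi$ and has $\partial\psi=\partial\phi$. If $G$ is bipartite, each two-ended component of $H_\phi$ has a \emph{flux}, the signed sum of $\phi$ over a finite cut between its ends. This is an element of $\R/\Z$ that depends on a sign convention, and we call the choice of convention a \emph{polarisation}. Precise definitions are in Section~\ref{sec:basics}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(G,o,\phi)$ be a bipartite unimodular network of bounded degree, where $\phi$ is a fractional subgraph.
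\begin{enumerate}[label=(\roman*)]
\item There is a factor-of-iid rounding of $\phi$ if and only if the two-ended components of $H_\phi$ with flux $\frac12$ can be polarised by a measurable rule that uses no labels. In particular, there is one if a.s.\ no component of $H_\phi$ is two-ended.
\item If $H_\phi$ is nowhere amenable, the rounding $\psi$ can be chosen so that $\mathbb{P}[\psi(e)=1\mid G,\phi]=\phi(e)$ for every edge $e$.
\end{enumerate}
\end{theorem}

For amenable one-ended components, part (i) is the theorem of \cite{BKS}, which we use. We prove the non-amenable and two-ended cases. Part (ii) is a Birkhoff--von Neumann theorem for factors of iid. For example, on a bipartite Cayley graph of a non-amenable group, every positive translation-invariant fractional perfect matching is the mean of a perfect matching that is a factor of the Bernoulli shift.

\begin{corollary}\label{cor:matching}
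A bipartite unimodular graph of bounded degree has a factor-of-iid perfect matching if and only if it has a fractional perfect matching $\phi$, given by a measurable rule without labels, such that all two-ended components of $H_\phi$ have flux zero. Moreover, a $d$-regular bipartite unimodular graph has one whenever $d$ is odd or the graph is a.s.\ not two-ended.
\end{corollary}

The method also works for non-unimodular quasi-transitive graphs (Theorem~\ref{thm:nonuni}). This settles both questions from \cite{BHT} for balanced orientations. In a two-ended graph with even degrees, all finite edge cuts between the ends have the same parity, and we call the graph \emph{odd} or \emph{even} accordingly.

\begin{theorem}\label{thm:orient}
Let $G$ be connected, with bounded and even degrees.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is a unimodular random graph, it has a factor-of-iid balanced orientation if and only if some measurable rule without labels selects an end of $G$ whenever $G$ is two-ended and odd.
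\item If $G$ is quasi-transitive, it fails to have a factor-of-iid balanced orientation if and only if it is two-ended and odd and some automorphism exchanges its ends.
\end{enumerate}
\end{theorem}

We do not obtain a characterisation for Schreier decorations. We do show that it cannot be the same one. It was tentatively conjectured in \cite[Question 6.1]{BHT} that on amenable transitive graphs of even degree, factor-of-iid optimal edge colourings, perfect matchings, Schreier decorations and balanced orientations either all exist or all fail to exist. The first two parts of the next theorem disprove this, and the second also answers \cite[Question 6.2]{BHT}. The last part gives a negative answer to the question of \cite[Section 1.1]{BKS} whether every $d$-regular one-ended bipartite hyperfinite graphing has a measurable edge colouring with $d$ colours.

\begin{theorem}\label{thm:examples}
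The following graphs exist. All the structures named are meant as factors of iid.
\begin{enumerate}[label=(\roman*)]
\item A $4$-regular amenable transitive graph with a balanced orientation, but with no perfect matching and no Schreier decoration.
\item A $4$-regular amenable transitive graph with a perfect matching, but with no balanced orientation.
\item A $4$-regular one-ended amenable unimodular graph with no $2$-factor, and hence no Schreier decoration.
\item A $3$-regular bipartite one-ended amenable unimodular graph with no proper edge $3$-colouring.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} rounds $\phi$ by a process that never changes its mean given the network. Random circulations first reduce the fractional graph to disjoint bi-infinite paths. To round these, we follow a device from \cite{BKS}: mix in a little of $\phi$ to create room on all edges, and spend that room on a much larger perturbation along the paths. The new step is the construction of this perturbation without hyperfiniteness. Its errors have mean zero given the network, so they are orthogonal to the almost invariant sets mentioned above, and a uniformly bounded flow can carry them to infinity (Lemma~\ref{lem:absorb}).

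Section~\ref{sec:basics} contains definitions and preliminaries. Section~\ref{sec:lines} gives the reduction to paths. Section~\ref{sec:remove} proves Theorem~\ref{thm:main} and its non-unimodular counterpart. The remaining results are deduced in Section~\ref{sec:ram}, and Section~\ref{sec:open} lists open questions.

\section{Notation and basics}\label{sec:basics}

All graphs are simple and have degrees at most $\Delta$. A \emph{line} is a bi-infinite path. \emph{Bipartite} means that there are no odd cycles; we do not assume that the two classes can be told apart measurably.

\subsection{Unimodular networks and factors of iid}

A \emph{unimodular network} is a random rooted connected graph $(G,o)$, possibly with marks, that satisfies the Mass Transport Principle \cite{AL}:
\[
\E\sum_v F(G,o,v)=\E\sum_v F(G,v,o)
\]
for every measurable isomorphism-invariant $F\ge0$. A \emph{label} is an independent family of iid uniform variables indexed by $V(G)$. A \emph{factor} is a measurable isomorphism-equivariant function of the labelled network. For a factor $F$ on the edges we put
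\[
\int F=\frac1\Delta\,\E\sum_{e\ni o}F(e),
\]
so that $\int 1\le1$.

One label can be split into countably many, and countably many can be merged into one. We therefore introduce \emph{fresh} labels whenever needed, and may treat the \emph{old} ones as marks of the network. A factor is \emph{centred} if its expectation given the network and the old labels is zero.

We use three standard facts without further comment.
\begin{itemize}
\item The members of a factor family of finite sets can be given independent fresh labels.
\item Maximal disjoint subfamilies of such families, and maximal independent sets in locally finite factor graphs, can be chosen as factors (see \cite{KST}).
\item By mass transport, a factor set meets each infinite component of a factor subgraph in an empty or infinite set. If the component is a line, a non-empty intersection is unbounded in both directions.
\end{itemize}

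\begin{lemma}\label{lem:01}
Suppose that a factor assigns a real number $X$ to each infinite component $Y$ of a subgraph determined by the network. We allow $X$ to be defined only up to a sign convention on $Y$. If $X$ is bounded given the network, then it is a.s.\ determined by the network and the convention.
\end{lemma}

\begin{proof}
Condition on the network. For $v\in Y$, let $X_{v,r}$ be the conditional expectation of $X$ given the labels within distance $r$ of $v$. The error $\|X-X_{v,r}\|_2$ does not depend on the convention and tends to $0$ as $r\to\infty$. Fix $\varepsilon>0$. For large $r$, the set of $v\in Y$ with error below $\varepsilon$ is non-empty, hence infinite. If $u,v$ lie in this set and are more than $2r$ apart, then $X_{u,r}$ and $X_{v,r}$ are independent, so their variances sum to $\|X_{u,r}-X_{v,r}\|_2^2\le4\varepsilon^2$. Thus $\Var X\le3\varepsilon^2$.
\end{proof}

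\subsection{Circulations and flux}

A \emph{circulation} is a function $g$ on the edges with $\partial g=0$. An even cycle or a line supports exactly two circulations with values $\pm1$, its \emph{alternating patterns}.

Let $Y$ be a two-ended bipartite graph. Choose a proper colouring $\sigma\colon V(Y)\to\{\pm1\}$ and a vertex set $U$ with finite edge boundary that contains exactly one end. The \emph{flux} of $f\colon E(Y)\to\R$ is
\[
\sum_{uv\in E(Y):\ u\in U,\ v\notin U}\sigma(u)f(uv).
\]
Adding a vertex $x$ to $U$ changes this sum by $\sigma(x)\partial f(x)$. Replacing $\sigma$ by $-\sigma$, or $U$ by its complement, negates it. So there are two sign conventions, the \emph{polarisations} of $Y$. Once one is fixed, the flux of a circulation is a well-defined real number, and the flux of a fractional subgraph is well defined modulo $1$.

\begin{lemma}\label{lem:cross}
Consider a factor family of disjoint lines inside a two-ended component $Y$ of a factor subgraph. A.s.\ there are finitely many lines in $Y$, and each has one ray in each end of $Y$.
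\end{lemma}

\begin{proof}
Take a maximal factor family of disjoint finite connected sets that separate the ends of $Y$. These sets are linearly ordered up to reversal, with finitely many vertices between any two. By mass transport there is no extreme member, so they form a bi-infinite sequence. Each line meets an infinite interval of this sequence. If the interval had an extreme member, the line would have a distinguished finite non-empty subset, which is impossible. Hence every line meets every member, and both claims follow.
\end{proof}

\subsection{Amenable components}

A factor union of components of a subgraph $H$ is \emph{amenable} if for every $\varepsilon>0$ one can delete a factor set of edges of integral less than $\varepsilon$ and leave only finite components in it. This says that the corresponding graphing is hyperfinite. Its components then have at most two ends \cite{Adams,AL}. We call $H$ \emph{nowhere amenable} if every amenable union of its components is a.s.\ empty.

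The space of rooted labelled networks is a graphing whose measurable functions are the factors. We can therefore apply the following result.

\begin{theorem}[Bowen, Kun and Sabok {\cite[Theorem 3.3]{BKS}}]\label{thm:BKS}
Let $\phi$ be a measurable fractional subgraph of a bipartite graphing of bounded degree. If $H_\phi$ is hyperfinite and almost no component of it is two-ended, then $\phi$ has a measurable rounding.
\end{theorem}

\section{From fractional subgraphs to lines}\label{sec:lines}

In this section and the next, $H$ is a union of components of $H_\phi$, and all edge functions live on $H$. Put
\[
\slack(x)=\min\{x,1-x\},\qquad w(e)=\frac{\slack(\phi(e))}{\Delta}.
\]
Thus $w>0$ and $\partial w\le1$.

\subsection{Improvements}

A \emph{state} is a factor $\chi\colon E(H)\to[0,1]$ with $\partial\chi=\partial\phi$ whose mean given the network is $\phi$. Its \emph{potential} is
\[
\Phi(\chi)=\int\chi(1-\chi)\le\frac14 .
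\]
A state of potential zero is a rounding with the prescribed edge probabilities.

\begin{defi}
A state $\chi'$, which may use fresh labels, is an \emph{improvement} of $\chi$ with parameter $\lambda\ge0$ if
\[
\E[\chi'\mid\text{network and old labels}]=(1-\lambda)\chi+\lambda\phi
\qquad\text{and}\qquad
\Phi(\chi')+\lambda\le\Phi(\chi).
\]
Here $\lambda$ is a constant. A state is \emph{terminal} if none of its improvements has smaller potential.
\end{defi}

\begin{lemma}\label{lem:exhaust}
Every sequence of successive improvements converges a.s., and the limit is an improvement of each term. Every state has a terminal improvement.

The second claim remains true if only the parameter $0$ is allowed. It also remains true if, in addition, all states are required to take values in $\frac1m\Z$.
\end{lemma}

\begin{proof}
Improvements with parameters $\lambda$ and $\lambda'$ compose to one with parameter $1-(1-\lambda)(1-\lambda')\le\lambda+\lambda'$. Let $\chi_{n+1}$ be an improvement of $\chi_n$ with parameter $\lambda_n$. Then $\sum\lambda_n\le\frac14$, and on every edge
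\[
(\chi_n-\phi)\prod_{i<n}(1-\lambda_i)^{-1}
\]
is a bounded martingale. So $\chi_n$ converges to a state $\chi$. It is an improvement of $\chi_n$ with parameter $1-\prod_{i\ge n}(1-\lambda_i)$, since this number is at most $\Phi(\chi_n)-\Phi(\chi)$.

Now choose $\chi_{n+1}$ with potential within $2^{-n}$ of the infimum over all improvements of $\chi_n$. An improvement $\chi'$ of the limit $\chi$ is an improvement of every $\chi_n$. Hence $\Phi(\chi')\ge\Phi(\chi_{n+1})-2^{-n}$ for all $n$, and $\chi$ is terminal. The two restrictions are preserved by composition and by limits.
\end{proof}

\subsection{Cycles and branching trees}

Rounding along finite cycles is a standard step; see for instance \cite{BKS,BCW}. The labels let us round along trees as well. We use the fact that the $3$-regular tree $T_3$ has an $\Aut(T_3)$-factor-of-iid perfect matching \cite{LN} (see also \cite[Corollary 3]{BHT2}).

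\begin{lemma}\label{lem:tree}
There is a factor rule that produces, on every tree $T$ of bounded degree with at least three ends, a centred circulation with values in $\{0,\pm1\}$ that is non-zero with positive probability.
\end{lemma}

\begin{proof}
We may replace $T$ by the union of its lines. It then has no leaves, and it has \emph{branch vertices}, of degree at least $3$. Build a copy $\hat T$ of $T_3$ as follows.
\begin{itemize}
\item Replace each path between consecutive branch vertices by an edge.
\item Replace each ray that starts at a branch vertex and meets no other by an edge leading to a new infinite binary tree.
\item Replace each branch vertex of degree $k>3$ by a path on $k-2$ vertices, and attach its $k$ edges in random order so that all degrees are $3$.
\end{itemize}
Each $x\in\hat T$ arises from a branch vertex $v(x)$ of $T$, which supplies it with two independent fresh labels $\omega_x^{+}$ and $\omega_x^-$. An antisymmetric divergence-free flow on $\hat T$ induces one on $T$.

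Let $\sigma$ and $\tau$ be proper $\pm1$-colourings of $T$ and $\hat T$, and put $\gamma(x)=\tau(x)\sigma(v(x))$. For $\epsilon=\pm$, let $M_\epsilon$ be the indicator of the factor-of-iid perfect matching of $\hat T$ computed from the labels $\omega_x^{\epsilon\gamma(x)}$. The two matchings are independent. The flow
\[
f(x\to y)=\tau(x)\big(M_+(xy)-M_-(xy)\big)
\]
is divergence-free, has mean zero, and is non-zero on each edge with probability $4/9$. Transfer it to $T$ and set $g(uv)=\sigma(u)f(u\to v)$. This is a centred circulation. Negating $\sigma$ or $\tau$ changes one sign and exchanges $M_+$ with $M_-$, so it leaves $g$ unchanged. Hence $g$ is a factor.
\end{proof}

\begin{proposition}\label{prop:lines}
If a state $\chi$ is terminal in any of the three senses of Lemma~\ref{lem:exhaust}, then $H_\chi$ is a.s.\ a disjoint union of lines. The slack of $\chi$ is constant along each line.
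\end{proposition}

\begin{proof}
Suppose $g$ is a centred circulation with $|g|\le\slack(\chi)$. Then $\chi+g$ is an improvement with parameter $0$ and potential $\Phi(\chi)-\int g^2$. So every such $g$ vanishes. In the $\frac1m\Z$-valued case this applies to those $g$ that take values in $\frac1m\Z$.

If $H_\chi$ has cycles, take a maximal disjoint family of them. Give each cycle a random alternating pattern, multiplied by the least slack on the cycle. This is a non-zero $g$, so $H_\chi$ is a forest. It has no leaves because $\partial\chi$ is integer-valued.

Suppose that $H_\chi$ has a vertex of degree at least $3$ with positive probability. We claim that for some $\varepsilon>0$, the forest $F_\varepsilon$ of edges with slack at least $\varepsilon$ has a component with at least three ends with positive probability. In the $\frac1m\Z$-valued case take $\varepsilon=1/m$, so that $F_\varepsilon=H_\chi$. In general, condition on $o\in V(H_\chi)$. The expected degree of $o$ in $H_\chi$ exceeds $2$, so the same is true in $F_\varepsilon$ for small $\varepsilon$. A unimodular tree with at most two ends has expected degree at most $2$ \cite[Theorem 6.2]{AL}, and the claim follows. Now $\varepsilon$ times the circulation from Lemma~\ref{lem:tree} is a non-zero $g$, a contradiction.

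So all components are lines. Consecutive values of $\chi$ on a line sum to $1$, which gives the last statement.
\end{proof}

\section{Removing the lines}\label{sec:remove}

\subsection{Tents}

The next lemma says what kind of circulation we need.

\begin{lemma}\label{lem:push}
Let $\chi$ be a state, and let $L$ be a factor set of edges on which $\slack(\chi)\ge\theta$, where $0<\theta\le\frac12$. Suppose there are constants $c,K>0$ such that for all large $N$ there is a centred circulation $g$ with
\begin{equation}\label{eq:goal}
|g|\le KN\ \text{ on }L,\qquad |g|\le Kw\ \text{ off }L,\qquad \int g^2\ge cN^2 .
\end{equation}
Then $\chi$ has an improvement of potential at most $\Phi(\chi)-c\theta^2/(8K^2)$.
\end{lemma}

\begin{proof}
Put
\[
\lambda=\frac{\theta}{2N},\qquad \bar\chi=(1-\lambda)\chi+\lambda\phi,\qquad \chi'=\bar\chi+\frac{\lambda}{K}\,g .
\]
Slack is concave, so $\slack(\bar\chi)$ is at least $\lambda w$ everywhere and at least $\theta/2=\lambda N$ on $L$. Hence $\chi'$ takes values in $[0,1]$. The function $x(1-x)$ is $1$-Lipschitz on $[0,1]$ and $g$ is centred, so
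\[
\Phi(\chi')+\lambda=\Phi(\bar\chi)-\frac{\lambda^2}{K^2}\int g^2+\lambda\le\Phi(\chi)+2\lambda-\frac{c\theta^2}{4K^2}.
\]
It remains to take $N$ large.
\end{proof}

All our circulations come from one construction. Fix $N\ge2$ and a bi-infinite sequence whose terms carry fresh labels. As a factor of these labels alone, choose a maximal set of terms at mutual distance at least $N$. The \emph{height} $a_i$ of the $i$th term is its distance from the nearest chosen term. A \emph{stretch} is a maximal run of terms of positive height. Then
\begin{equation}\label{eq:height}
|a_i-a_{i+1}|\le1,\qquad a_i\le N,\qquad \E\, a_i^2\ge N^2/64 .
\end{equation}
For the last bound, the average height over a gap of length $n\ge N$ is $\lfloor n^2/4\rfloor/n\ge N/8$, and the heights form a stationary sequence.

Now consider a line with a set of \emph{marked} vertices that is unbounded in both directions. Apply the construction to the sequence of paths between consecutive marked vertices. On each stretch, choose one of the two alternating sequences of signs by a fair coin. Let $t(e)$ be the sign of $e$ times the height of the path containing $e$. We call $t$ the \emph{tent}. It is centred and integer-valued, and $|t|\le N$. Its vertex sums $\partial t$ vanish at unmarked vertices and are at most $1$ in absolute value at marked ones. To turn $t$ into a circulation we must cancel $\partial t$ by a function whose size does not grow with $N$.

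\subsection{Non-amenable components}

A factor set $C\subseteq V(H)$ is a \emph{$\delta$-core} if for every finite $A\subseteq C$, the edges of $H$ between $A$ and $C\setminus A$ have total $w$-weight at least $\delta|A|$. The following is a weighted form of an argument of Benjamini, Lyons and Schramm \cite{BLS}; see also \cite[Section 8]{AL}.

\begin{lemma}\label{lem:core}
There are $\frac1n$-cores $C_n$, $n\ge1$, such that the union of the components of $H$ that meet none of them is amenable.
\end{lemma}

\begin{proof}
Fix $\delta=1/n$ and start from $V(H)$. Call a finite connected set $A$ of remaining vertices \emph{thin} if the edges from $A$ to the other remaining vertices have weight less than $\delta|A|$. In each of infinitely many rounds, delete a maximal disjoint family of thin sets. Let $C_n$ consist of the vertices that are never deleted.

If a finite subset of $C_n$ violated the core inequality, so would one of its connected components. That component would be thin in all late rounds and disjoint from every deleted set, contrary to maximality. So $C_n$ is a $\delta$-core.

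A component of $H$ that misses $C_n$ is partitioned into finite deleted sets. Let $B_n$ be the set of edges joining different parts. Charge each edge of $B_n$ to an adjacent part that was deleted no later than the other. A part $A$ is charged weight at most $\delta|A|$, so mass transport gives $\int w\mathbf 1_{B_n}\le2/n$. As $w>0$, we get $\int\mathbf 1_{B_n}\to0$.
\end{proof}

The next lemma is the heart of the proof. It combines max-flow min-cut duality, as in \cite{Lovasz}, with a spectral gap relative to the network. Gaps of this kind go back to \cite{LN} for groups and appear in \cite{BHI} for equivalence relations.

\begin{lemma}\label{lem:absorb}
Let $C$ be a $\delta$-core determined by the network and the old labels. Let $b$ be a centred factor on the vertices with $|b|\le\mathbf 1_C$. Then there is a centred factor $\eta$, supported on the edges of $H[C]$, such that
\[
\partial\eta=b\qquad\text{and}\qquad|\eta|\le16\delta^{-2}w .
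\]
\end{lemma}

\begin{proof}
It suffices to find $\eta$ with $\partial\eta=b$ and $|\eta|\le8\delta^{-2}w$, for we can then subtract its conditional mean. For a function $h$ on the vertices put $h^+(uv)=h(u)+h(v)$. For a function $F$ on the edges put
\[
\langle F\rangle=\frac12\,\E\sum_{e\ni o,\ e\in E(H[C])}F(e).
\]
Mass transport gives $\E[h(o)\,\partial\eta(o)]=\langle\eta h^+\rangle$. The functions $\partial\eta$ with $|\eta|\le8\delta^{-2}w$ form a convex, weakly compact subset of $L^2$. By the Hahn--Banach theorem, it contains $b$ provided that
\begin{equation}\label{eq:cut}
\E[b(o)h(o)]\le8\delta^{-2}\langle w|h^+|\rangle
\end{equation}
for every square-integrable factor $h$ of the same labels.

\medskip\noindent\textbf{Step 1: reduction to three values.}
Let $h_s=\operatorname{sgn}(h)\mathbf 1_{|h|>s}$, so that $h=\int_0^\infty h_s\,ds$. The map $x\mapsto\operatorname{sgn}(x)\mathbf 1_{|x|>s}$ is odd and non-decreasing. Hence $h_s^+$ never has the opposite sign to $h^+$, and $|h^+|=\int_0^\infty|h_s^+|\,ds$. So we may assume that $h$ takes values in $\{0,\pm1\}$.

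Let $\bar h(v)$ and $V(v)$ be the mean and variance of $h(v)$ over the fresh labels. Let $h'(v)$ be a conditionally independent copy of $h(v)$. Since $h$ is integer-valued, the conditional expectation of $|h(v)-\bar h(v)|$ is at most that of $(h(v)-h'(v))^2$, which is $2V(v)$. As $b$ is centred,
\begin{equation}\label{eq:var}
\E[b(o)h(o)]=\E\big[b(o)(h(o)-\bar h(o))\big]\le2\,\E[\mathbf 1_C(o)V(o)].
\end{equation}

\medskip\noindent\textbf{Step 2: sharing the variance among the labels.}
Condition on the network and the old labels. A square-integrable function $X$ of the fresh labels has an orthogonal Hoeffding decomposition $X=\sum_SX_S$, indexed by the finite sets $S\subseteq V(G)$. For $z\in V(G)$ define the seminorm
\[
q_z[X]=\Big(\sum_{S\ni z}\frac{\|X_S\|_2^2}{|S|}\Big)^{1/2}.
\]
Then $\sum_zq_z[X]^2=\Var X$. Write $q_z(v)=q_z[h(v)]$. By mass transport, $\E\sum_vq_o(v)^2=\E V(o)\le1$. So a.s.\ every $q_z$ is square-summable.

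\medskip\noindent\textbf{Step 3: Cheeger's inequality.}
Fix $z$ and write $q=q_z$. The level sets $\{v\in C:q(v)^2>s\}$ are finite for $s>0$. Apply the core inequality to them and integrate over $s$. With sums over the edges $uv$ of $H[C]$, the Cauchy--Schwarz inequality and $\partial w\le1$ give
\[
\delta\sum_{v\in C}q(v)^2\le\sum_{uv}w(uv)\,|q(u)^2-q(v)^2|
\le\Big(\sum_{uv}w(uv)(q(u)-q(v))^2\Big)^{1/2}\Big(2\sum_{v\in C}q(v)^2\Big)^{1/2}.
\]
Since $q_z[\,\cdot\,]$ is a seminorm, $|q(u)-q(v)|\le q_z[h^+(uv)]$. Therefore
\[
\sum_{v\in C}q_z(v)^2\le2\delta^{-2}\sum_{e\in E(H[C])}w(e)\,q_z[h^+(e)]^2 .
\]
Put $z=o$, take expectations, and apply mass transport to both sides. Using $|h^+|\le2$, we obtain
\[
\E[\mathbf 1_C(o)V(o)]\le2\delta^{-2}\langle w\,\Var(h^+)\rangle\le2\delta^{-2}\langle w\,(h^+)^2\rangle\le4\delta^{-2}\langle w|h^+|\rangle .
\]
Together with \eqref{eq:var}, this proves \eqref{eq:cut}.
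\end{proof}

\begin{proposition}\label{prop:expand}
Let $\chi$ be a terminal state and let $C$ be a $\delta$-core. Then a.s.\ $\chi$ is integral on every component of $H$ that meets $C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lines}, $H_\chi$ consists of lines. Suppose that with positive probability one of them lies in a component that meets $C$. Let $D$ be the set of vertices that lie on a line of slack at least $1/r$ and are joined to $C$ by a path of at most $r$ edges, each with $w\ge1/r$. Fix $r\ge2$ so large that $p=\mathbb P[o\in D]>0$, and choose such a path $P_v$ for each $v\in D$ as a factor. Let $L$ be the union of the lines that meet $D$. Let $t$ be the tent on $L$ with marked set $D$, built from fresh labels. By \eqref{eq:height},
\[
\int t^2\ge\frac{pN^2}{64\Delta}.
\]

For each $v\in D$, put the values $\partial t(v),-\partial t(v),\partial t(v),\dots$ on the successive edges of $P_v$. Let $\eta_1$ be the sum of these functions. Each edge and each vertex lies on at most $\Delta^{r+1}$ of the paths. So $|\eta_1|$ is bounded by a constant multiple of $w$, and $b=\partial t-\partial\eta_1$ is bounded and supported on $C$. Both bounds are independent of $N$, and both functions are centred.

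Lemma~\ref{lem:absorb}, applied to a constant multiple of $b$, gives a centred $\eta_2$ with $\partial\eta_2=b$. Altogether $|\eta_1|+|\eta_2|\le K_0w$, with $K_0$ independent of $N$. So $g=t-\eta_1-\eta_2$ is a centred circulation. For large $N$ it satisfies \eqref{eq:goal} with $K=K_0+1$ and $c=p/(128\Delta)$. By Lemma~\ref{lem:push}, $\chi$ is not terminal, a contradiction.
\end{proof}

\subsection{Two-ended components}

\begin{proposition}\label{prop:two}
A terminal state $\chi$ is a.s.\ integral on every two-ended component of $H$ on which $\phi$ has flux zero.
\end{proposition}

\begin{proof}
Let $Y$ be such a component. The flux of the circulation $\chi-\phi$ through $Y$ has mean zero, so it vanishes by Lemma~\ref{lem:01}. Thus the flux of $\chi$ is an integer. By Proposition~\ref{prop:lines} and Lemma~\ref{lem:cross}, the fractional edges of $\chi$ in $Y$ form finitely many lines running from end to end. A single line would give a non-integer flux. So if $\chi$ is not integral on $Y$, there are at least two lines.

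Suppose this happens with positive probability. A \emph{rung} is a path in $Y$ that joins two different lines and has no inner vertex on a line. Rungs exist because $Y$ is connected. Fix $r\ge2$ such that with positive probability $Y$ contains at most $r$ lines, all of slack at least $1/r$, and has a rung of at most $r$ edges, each with $w\ge1/r$. From now on we consider only such components and such rungs. Let $L$ be the union of the lines in these components.

Direct all the lines of $Y$ towards the same end. Two rungs joining the same pair of lines are \emph{inverted} if they appear in opposite orders on the two lines. This does not depend on the end chosen. A rung inverted with a given rung $R$ is a short path between two fixed rays that lie in different ends. Hence only finitely many rungs are inverted with $R$. We may therefore choose, as a factor, a maximal family of disjoint rungs of which no two are inverted.

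If a pair of lines is joined by a chosen rung, then it is joined by a bi-infinite sequence of them, in the same order on both lines. Consecutive rungs bound even cycles, which we call \emph{cells}. Give the sequence of cells heights as in \eqref{eq:height}. On each stretch, orient the alternating patterns of the cells so that neighbouring ones cancel on their common rung. There are two ways to do so, and we choose one by a fair coin. Let $g$ be the sum of these patterns, each multiplied by the height of its cell, over all pairs of lines.

Then $g$ is a centred circulation. On rungs, $|g|\le1\le rw$. An edge of $L$ lies in at most one cell for each other line, so $|g|\le rN$ on $L$. The coins are independent, so $g(e)^2$ has conditional expectation at least $N^2/64$ on every edge of a line that carries a chosen rung. Thus \eqref{eq:goal} holds with $K=r$ and some $c>0$, and Lemma~\ref{lem:push} gives a contradiction.
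\end{proof}

\subsection{Rounding on unimodular networks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:core} to $H_\phi$, and regard the labels it uses as part of the network. A component that meets no core is finite, one-ended or two-ended. We round three classes of components separately.

\medskip\noindent\textbf{Step 1.}
Let $H$ be the union of the components that meet a core, the finite components, and the two-ended components with flux zero. By Lemma~\ref{lem:exhaust}, the state $\phi$ has a terminal improvement. By Propositions~\ref{prop:lines}, \ref{prop:expand} and~\ref{prop:two}, it is integral. So it is a rounding on $H$ with mean $\phi$. If $H_\phi$ is nowhere amenable, then $H=H_\phi$, and this proves (ii).

\medskip\noindent\textbf{Step 2.}
The remaining one-ended components form an amenable union. Theorem~\ref{thm:BKS} rounds $\phi$ on them.

\medskip\noindent\textbf{Step 3.}
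The components still left are two-ended and have non-zero flux. If the flux is not $\frac12$, polarise the component so that the flux lies in $(0,\frac12)$ modulo $1$. If it is $\frac12$, use the polarisation assumed in (i). Pass to a terminal state, whose fractional edges form lines. By Lemma~\ref{lem:cross}, the two alternating patterns of each line have fluxes $1$ and $-1$. Add the positive multiple of the first pattern that makes the line integral. This completes the rounding.

\medskip
Conversely, let $\psi$ be a factor-of-iid rounding, and let $Y$ be a two-ended component with flux $\frac12$. The flux of the circulation $\psi-\phi$ through $Y$ lies in $\frac12+\Z$, so it is non-zero. By Lemma~\ref{lem:01} it does not depend on the labels. Choose the polarisation that makes it positive.
\end{proof}

\subsection{Non-unimodular graphs}

Let $\Gamma\le\Aut(G)$ be a closed subgroup with finitely many orbits. It is \emph{non-unimodular} if there are vertices $x,y$ in one orbit with $|\Gamma_xy|>|\Gamma_yx|$, where $\Gamma_x$ denotes the stabiliser of $x$. Mass transport now fails, but its failure gives a simple substitute for Lemma~\ref{lem:absorb}. The underlying imbalance is the one that makes such graphs non-amenable \cite{SW}. A different approach to matchings without an invariant measure, for unbalanced bipartitions, is given in \cite{BBW}.

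\begin{lemma}\label{lem:walks}
If $\Gamma$ is non-unimodular, there are a constant $K_0$ and a $\Gamma$-factor of iid that assigns to each vertex $v$ an infinite walk $W_v$ starting at $v$, such that the walks together traverse each edge at most $K_0$ times.
\end{lemma}

\begin{proof}
Consider the directed graph on the orbit $O=\Gamma x$ whose arcs are the pairs $(\gamma x,\gamma y)$, $\gamma\in\Gamma$. It has outdegree $k=|\Gamma_xy|$ and indegree $j=|\Gamma_yx|<k$. Place a token on each vertex of $O$. In each round, every vertex sends each token it holds along an arc that has not been used before, making its choices with the labels. Over all rounds a vertex handles at most $1+j\le k$ tokens, so this is always possible. The tokens trace arc-disjoint infinite walks.

Replace each arc by a randomly chosen shortest path in $G$. Let each vertex outside $O$ walk to a nearest vertex of $O$ and then follow the walk of that vertex. All these paths have bounded length, so each edge is used a bounded number of times.
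\end{proof}

\begin{theorem}\label{thm:nonuni}
Let $G$ be a connected locally finite bipartite graph, and let $\Gamma\le\Aut(G)$ be closed, quasi-transitive and non-unimodular. Every $\Gamma$-invariant fractional subgraph $\phi$ with rational values in $(0,1)$ is the mean of a rounding that is a $\Gamma$-factor of iid.
\end{theorem}

\begin{proof}
Let $\int F$ now denote the average of $\E F(e)$ over representatives of the edge orbits. Lemmas~\ref{lem:exhaust}, \ref{lem:tree} and~\ref{lem:push}, the estimate \eqref{eq:height}, and the $\frac1m\Z$-valued case of Proposition~\ref{prop:lines} did not use mass transport on $G$, so they remain valid. Call a state \emph{discrete} if it takes values in $\frac1m\Z$ for some $m$. Then $\phi$ is discrete, and every discrete state has a discrete improvement whose fractional edges form lines.

Let $\chi$ be such a state with $\Phi(\chi)>0$. Choose a rational $\theta\in[\Phi(\chi)/4,\Phi(\chi)/2]$, and let $L$ be the union of the lines of slack at least $\theta$. Since $\Phi(\chi)\le\theta+\frac14\int\mathbf 1_L$, we have $\int\mathbf 1_L\ge4\theta$. Let $t$ be the tent on $L$ with all vertices marked. Then $\int t^2\ge\theta N^2/16$.

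For each vertex $v$, put the values $\partial t(v),-\partial t(v),\dots$ on the successive edges of $W_v$, and let $\eta$ be the sum. Then $\partial\eta=\partial t$ and $|\eta|\le K_0$. So $g=t-\eta$ is a centred integer-valued circulation. As $w$ is bounded away from zero, \eqref{eq:goal} holds for large $N$ with $c=\theta/32$ and an integer $K$ that depends only on $G$, $\Gamma$ and $\phi$. The improvement constructed in Lemma~\ref{lem:push} is discrete, and it lowers the potential by at least $\theta^3/(256K^2)$.

Alternate these two kinds of improvement. The potentials tend to zero, and by Lemma~\ref{lem:exhaust} the states converge to the required rounding.
\end{proof}

\section{Ramifications for matchings, orientations and decorations}\label{sec:ram}

\subsection{Perfect matchings and balanced orientations}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Sufficiency follows from Theorem~\ref{thm:main}. Conversely, let $\psi$ be a factor-of-iid perfect matching and let $\phi$ be its mean given the graph. Then $\psi$ is a rounding of $\phi$. The flux of $\psi-\phi$ through a two-ended component of $H_\phi$ has mean zero, so it vanishes by Lemma~\ref{lem:01}. Hence the flux of $\phi$ is an integer.

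For the last statement, apply Theorem~\ref{thm:main} to $\phi\equiv1/d$. When $d$ is odd, a multiple of $1/d$ is never congruent to $\frac12$ modulo $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Subdivide every edge of $G$ once and mark the new vertices. The resulting graph $G'$ is bipartite, and $\phi\equiv\frac12$ is a fractional subgraph of it. A rounding selects one half of each original edge, and half of the edges at each original vertex. So roundings of $\phi$ are the same as balanced orientations of $G$. The original vertices can supply the labels of the new ones.

If $G$ is unimodular, so is $G'$ after the usual rerooting. If $G$ is two-ended, the flux of $\phi$ is half the size of a cut between the ends. It equals $\frac12$ modulo $1$ exactly when $G$ is odd. The two classes of $G'$ are distinguished, so a polarisation amounts to a choice of an end. Now (i) follows from Theorem~\ref{thm:main}.

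If $G$ is quasi-transitive and $\Aut(G)$ is unimodular, then (ii) is a special case of (i), because a rule without labels can select an end exactly when no automorphism exchanges the ends. If $\Aut(G)$ is non-unimodular, Theorem~\ref{thm:nonuni} applied to its action on $G'$ gives a balanced orientation. In this case $G$ is not two-ended. Indeed, a two-ended quasi-transitive graph has arbitrarily large finite sets with bounded edge boundary, which Lemma~\ref{lem:walks} forbids.
\end{proof}

\subsection{Schreier decorations and edge colourings}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Let $G=\Cay(\Z,\{\pm1,\pm3\})$, and take $U=\{u\le0\}$ and $\sigma(u)=(-1)^u$. The cut consists of the edges $\{0,1\}$, $\{0,3\}$, $\{-1,2\}$ and $\{-2,1\}$, with signs $+,+,-,+$. It is even, so Theorem~\ref{thm:orient} gives a balanced orientation. The function $\phi\equiv\frac14$ has flux $\frac12$, and translation by $1$ exchanges the two polarisations. So by Theorem~\ref{thm:main} there is no factor-of-iid perfect matching.

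Suppose there is a factor-of-iid Schreier decoration, and let $F$ be one of its $2$-factors. The flux of the circulation $\mathbf 1_F-\frac12$ is deterministic by Lemma~\ref{lem:01}. It is negated by the translation, so it is zero. Hence the signed number of edges of $F$ in the cut is $1$, and $F$ has an odd number of edges there.

Now orient $F$ as in the decoration. The net number of its edges that leave $U$ is odd, and it is the same for every cut between the ends. By Lemma~\ref{lem:01} it is deterministic. But the reflection $u\mapsto-u$ negates it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Take vertices $a_i$ and $b_i$ for $i\in\Z$, and join $a_i$ to $b_j$ when $j-i\in\{0,1,2,4\}$. The shifts and the map $a_i\leftrightarrow b_{-i}$ act transitively, and the latter exchanges the ends. The set $U=\{a_i,b_i:i\le0\}$ has $0+1+2+4=7$ boundary edges, each with some $a_i$ as its endpoint in $U$. By Theorem~\ref{thm:orient} there is no factor-of-iid balanced orientation. On the other hand, $\phi\equiv\frac14$ has flux $\pm\frac74$, so Theorem~\ref{thm:main} gives a factor-of-iid perfect matching.
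\end{proof}

The last two examples are built from the \emph{canopy tree}. This is the one-ended tree whose leaves have height $0$, in which every vertex has one parent, and every vertex of height $n\ge1$ has two children of height $n-1$. It is unimodular and amenable when the root has height $n$ with probability $2^{-n-1}$. Our constructions replace its vertices and edges by graphs of bounded size, which preserves both properties after rerooting.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Let $T$ be obtained from the canopy tree by subdividing each edge once with probability $\frac12$, independently. We first show that $T$ has no factor-of-iid proper vertex $2$-colouring. Suppose it has one. All leaves of the canopy tree are equivalent under automorphisms. So for some $r$, the colour of any leaf can be guessed with error probability below $\frac14$ from the labels and subdivisions within canopy distance $r$. Take two leaves far enough apart that some edge between them is seen by neither guess. The parity of their distance in $T$ is then a fair coin independent of both guesses. So with probability at least $\frac12$ one of the guesses is wrong, a contradiction.

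Replace each vertex $x$ of $T$ by a cycle $Z_x$ of length $\deg(x)+3$. Assign the edges at $x$ to distinct vertices of $Z_x$ uniformly at random. For each edge $xy$ of $T$, identify the two vertices of $Z_x$ and $Z_y$ assigned to it. For each unassigned vertex, take a new copy of $K_5$ minus an edge, and join the vertex to the two vertices of degree $3$ in that copy. The result is $4$-regular and one-ended.

At each vertex of a cycle $Z_x$, the four edges split into the two on $Z_x$ and the other two. One of these pairs is the edge boundary of a finite set. A $2$-factor has an even number of edges in any such boundary, so it contains exactly one of the two pairs. It follows that a $2$-factor contains all of $Z_x$ or none of it, and that it makes opposite choices for adjacent vertices of $T$. A factor-of-iid $2$-factor would therefore give a factor-of-iid proper $2$-colouring of $T$.
\end{proof}

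\begin{proof}[Proof of Theorem~\ref{thm:examples}(iv)]
Replace each non-leaf $x$ of the canopy tree by three vertices $x_1,x_2,x_3$. Let $y$ be a child of $x$. If $y$ is a leaf, join it to $x_1$, $x_2$ and $x_3$. Otherwise join $y_i$ to $x_i$ for $i=1,2,3$. The result is $3$-regular and one-ended, and the parity of the height is a bipartition.

Consider a proper edge $3$-colouring. For a vertex $y$ of the canopy tree with parent $x$, let $\pi_y(i)$ be the colour of the edge that goes from $y$ or $y_i$ to $x_i$. If $y$ is a leaf, $\pi_y$ is a permutation. Suppose that the children $y,z$ of $x$ both have permutations. These disagree at every $i$, so they differ by a $3$-cycle. Then $\pi_x$ is the third permutation in the same coset of $A_3$. By induction, all the $\pi_y$ are permutations, and they all have the same sign.

If the colouring is a factor of iid, this common sign is deterministic by Lemma~\ref{lem:01}. But exchanging $x_1$ with $x_2$ for all $x$ is an automorphism that reverses it, a contradiction. In particular, the Bernoulli graphing of this graph is $3$-regular, bipartite, one-ended and hyperfinite, and it has no measurable edge $3$-colouring.
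\end{proof}

\section{Open questions and remarks}\label{sec:open}

A Schreier decoration of a finite graph is obtained from one balanced orientation followed by $d$ perfect matchings. Theorem~\ref{thm:main} says exactly when each of these roundings can be done as a factor of iid, but it does not control the ends of the graph left for the next one. Parts (iii) and (iv) of Theorem~\ref{thm:examples} show that this difficulty is real. Both examples rely on arbitrarily large finite sets with bounded edge boundary, which one-ended transitive graphs do not have.

\begin{question}
Does every one-ended transitive graph of even degree have a factor-of-iid Schreier decoration?
\end{question}

Those two examples also have the smallest possible degrees.

\begin{question}
Does every $d$-regular one-ended bipartite hyperfinite graphing with $d\ge4$ have a measurable edge $d$-colouring? Does every $2d$-regular one-ended hyperfinite graphing with $d\ge3$ have a measurable Schreier decoration?
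\end{question}

Our roundings have the prescribed edge probabilities on all components except the amenable one-ended ones and the two-ended ones with non-zero flux. For the latter this is impossible, by Lemma~\ref{lem:01}.

\begin{question}
Suppose that $H_\phi$ is amenable and one-ended, and that $\phi$ is bounded away from $0$ and $1$ on it. Is $\phi$ the mean of a factor-of-iid rounding?
\end{question}

\end{document}
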